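# Octavic theta series and their Fourier coefficients

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $L=\mathrm{II}_{2,10}$ be the even unimodular lattice of signature $(2,10)$, let $\mathcal H_{10}$ be its tube domain, and let $\mathrm O^+(L)[2]$ be the kernel of the action of $\mathrm O^+(L)$ on $L/2L$. In [FS1] Freitag and Salvati Manni applied Borcherds' additive lift to the invariants of the Weil representation on $\mathbb C[L/2L]$. This gives a space of modular forms of weight 4 for $\mathrm O^+(L)[2]$, the *additive lift space*.

In [FS2] they described this space by theta series over the integral octaves $\mathcal O$. For $z=(z_1,z_2,\mathfrak z)\in\mathcal H_{10}$ the *theta series of second kind* are
$$\vartheta_\varphi(z)=\sum_{h\in\mathcal O^2}\varphi(h)\,e^{\pi i\{N(h_1)z_1+N(h_2)z_2+\operatorname{tr}(\bar h_1\mathfrak z h_2)\}},\qquad \varphi:(\mathcal O/2\mathcal O)^2\to\mathbb C .$$
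We write $\vartheta_a$ when $\varphi$ is the characteristic function of a class $a$, and we put $\vartheta(z)=\vartheta_0(z/2)$. We give a short proof of the main result of [FS2], Theorem 7.6 there.

**Theorem.** *The space $\Theta$ of all $\vartheta_\varphi$ has dimension 715 and equals the additive lift space. It contains $\vartheta$, which is a modular form for the full group $\mathrm O^+(L)$.*

In particular $\Theta$ contains Kondo's 186-dimensional space [Ko], which is embedded into the additive lift space in [FS1].

The only earlier proof that we know is the one in [FS2]. It uses Clifford algebras to construct a modular embedding into the Siegel half plane of degree 16, and it follows the congruence subgroups through this embedding. It then evaluates the $2^{16}$ series $\vartheta_a$ at the 2079 cusp classes by Gauss sums. The dimension comes from a calculation with these values, which is not reproduced there.

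We compare Fourier expansions at a single cusp instead. Along each isotropic ray, $\vartheta_a$ is either zero or the theta series of a class in $E_8/2E_8$. There are three types of classes, and they split $\Theta$ according to
$$715=1+527+187 .$$
The expansion of the additive lift has the same three pieces. So we need no modular embedding, no theta transformation formula and no machine calculation. Besides classical facts on octaves and $E_8$, the proof quotes only Borcherds' theorem that defines the lift. In the last section we also recover the theorem of [FS1] that is stated in the introduction of [FS2].

The closest earlier result is that of Eie and Krieg [EK], who showed that the single series $\vartheta$ is an additive lift. Our argument treats level two in the same spirit and reproves their result. That lifts of singular weight are Eisenstein series along isotropic rays is used in [FS1] and studied in [Ki]. The map $p$ of Sect. 2 is the familiar octavic construction of null vectors from spinors (see [Ba]), and our characteristics of type 2 are pure spinors modulo 2, but no theory of spinors is needed.

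## 1. Octaves

Let $\mathbb O$ be the algebra of real octaves, with norm $N$ and bilinear form $\langle x,y\rangle=\operatorname{tr}(\bar xy)$. We use the standard rules
$$N(xy)=N(x)N(y),\qquad \overline{xy}=\bar y\bar x,\qquad \bar x(xy)=(yx)\bar x=N(x)y,$$
$$\bar u(vy)+\bar v(uy)=\langle u,v\rangle y,\qquad \langle x,uy\rangle=\langle x\bar y,u\rangle .$$
The integral octaves $\mathcal O$ form a subring that is stable under conjugation, and $(\mathcal O,N)$ is the lattice $E_8$ [Co]. We need three classical properties of this lattice (see [CS]).

- For each $x\in\mathbb O$ there is $u\in\mathcal O$ with $N(x+u)\le 1/2$.
- There are $240\sigma_3(n)$ elements of norm $n\ge1$.
- The isometry group has three orbits on $\mathcal O/2\mathcal O$: the zero class, the 120 classes of odd norm, and the 135 non-zero classes of even norm.

We say that these classes have *type* 0, 1 and 2 respectively. For a class $b$ of type $j$, the series
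$$\theta_j(\tau)=\sum_{u\in b,\ u\ne0}e^{\pi iN(u)\tau}$$
depends only on $j$. For $k,l\in\{0,1\}$ we also put
$$g_{kl}(\tau)=\sum_{\substack{r,n\ge1\\ r\equiv k,\ n\equiv l\ (2)}}n^3e^{\pi irn\tau},\qquad g(\tau)=\sum_{n\ge1}\sigma_3(n)e^{2\pi in\tau}.$$

**1.1 Lemma.** *One has $\theta_0(\tau/2)=\theta_0(\tau)+15\theta_2(\tau)$ and*
$$g_{00}=\tfrac{8}{240}\theta_0,\qquad g_{01}=\tfrac1{16}\theta_2-\tfrac7{240}\theta_0,\qquad g_{10}=\tfrac12\theta_2,\qquad g_{11}=\tfrac12\theta_1 .$$

*Proof.* Directly from the definitions,
$$g_{00}=8g(2\tau),\qquad g_{00}+g_{01}=g(\tau),\qquad g_{00}+g_{10}=8g(\tau).$$
Counting elements of given norm gives $\theta_0=240g(2\tau)$ and
$$\theta_0+120\theta_1+135\theta_2=240(g_{00}+g_{01}+g_{10}+g_{11}).$$
The odd powers of $e^{\pi i\tau}$ give $\theta_1=2g_{11}$. The even powers give $\theta_2=16(g(\tau)-g(2\tau))$. All the formulas follow. $\square$

## 2. Isotropic vectors

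Let $K$ be the lattice of Hermitian matrices
$$\lambda=(m,n,v)=\begin{pmatrix}m&v\\ \bar v&n\end{pmatrix},\qquad m,n\in\mathbb Z,\quad v\in\mathcal O,$$
with quadratic form $q(\lambda)=mn-N(v)$ and associated bilinear form $(\cdot,\cdot)$. It is even and unimodular of signature $(1,9)$. Let $P$ be the set of primitive isotropic vectors with $m,n\ge0$, and let $\lambda_0=(0,1,0)\in P$.

The quadratic space $V=K/2K$ is a sum of five hyperbolic planes over $\mathbb F_2$. Let $X$ be the set of its 527 non-zero isotropic vectors.

For $h=(h_1,h_2)\in\mathcal O^2$ we define
$$p(h)=\bigl(N(h_2),\,N(h_1),\,-h_1\bar h_2\bigr)\in K,\qquad \lambda h=(mh_1+vh_2,\ \bar vh_1+nh_2)\in\mathcal O^2 .$$
The vector $p(h)$ is isotropic. For $h\neq 0$ it is therefore a positive multiple of a unique element of $P$.

Let $G$ be the group, acting simultaneously on $\mathcal O^2$ and on $K$, that is generated by
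$$\begin{aligned}
\omega:&\quad h\mapsto(h_2,h_1),&&\lambda\mapsto(n,m,\bar v),\\
\rho_u:&\quad h\mapsto(h_1-uh_2,h_2),&&\lambda\mapsto\bigl(m,\ n+\langle u,v\rangle+mN(u),\ v+mu\bigr)\qquad(u\in\mathcal O).
\end{aligned}$$
The inverses of these generators are $\omega$ and $\rho_{-u}$.

**2.1 Lemma.** *The group $G$ preserves $q$ and $P$, commutes with $p$, and preserves the relation $\lambda h\equiv0 \bmod 2$.*

*Proof.* This is clear for $\omega$. Expanding $N(v+mu)$ shows that $\rho_u$ preserves $q$. It fixes $\lambda_0$ and does not change $m$. Since the other elements of $P$ are the primitive isotropic vectors with $m>0$, it preserves $P$.

If $p(h)=(m,n,v)$, then
$$N(h_1-uh_2)=n+\langle u,v\rangle+mN(u),\qquad -(h_1-uh_2)\bar h_2=v+mu .$$
So $\rho_u$ commutes with $p$.

Finally let $\lambda$ be arbitrary and $\lambda h=(A,B)$. The first entry of $(\rho_u\lambda)(\rho_uh)$ is $A$. The second is
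$$B+m\bar uh_1+\langle u,v\rangle h_2-\bar v(uh_2)=B+\bar uA .\qquad\square$$

**2.2 Lemma.** *The group $G$ is transitive on $P$, and reduction modulo 2 maps $P$ onto $X$. Every $G$-orbit in $\mathcal O^2$ meets $\mathcal O\times 0$.*

*Proof.* We use the Euclidean algorithm. Let $(m,n,v)\in P$ with $m>0$, and choose $u$ with $N(v/m+u)\le1/2$. Then $\omega\rho_u$ replaces $m$ by $N(v+mu)/m\le m/2$. After finitely many steps $m=0$, and the vector is $\lambda_0$. This also proves the last statement, since $p(h)\in\mathbb Z\lambda_0$ means $h_2=0$.

Now let $(m,n,v)$ represent an element of $X$. If $m$ is odd, it is congruent to $(1,N(v),v)\in P$. If $n$ is odd, we first apply $\omega$. If both are even, then $v\notin2\mathcal O$. In that case $\langle u,v\rangle$ is odd for some $u$, and $\rho_u$ makes $n$ odd. $\square$

A *characteristic* is an element $a\in(\mathcal O/2\mathcal O)^2$. We give it type 0 if $a=0$, type 1 if $p(a)\ne0$ in $V$, and type 2 otherwise. The type is $G$-invariant, and $(b,0)$ has the same type as $b$. We attach to $a$ the subspace
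$$W_a=\{x\in V:\ xa=0\}$$
and denote its characteristic function by $\chi_a$.

**2.3 Lemma.**

a) *If $a$ has type 1, then $W_a=\{0,p(a)\}$. Every element of $X$ occurs as such a $p(a)$.*

b) *If $a$ has type 2, then $W_a$ is totally isotropic of dimension 5.*

c) *Let $x\in X$, and let $y\in V$ be isotropic. The number of $a$ of type 2 with $x,y\in W_a$ is 135 if $y\in\{0,x\}$. It is 15 for the other $y$ with $(x,y)=0$, and it is 0 if $(x,y)=1$.*

*Proof.* We compute modulo 2. For $b\ne0$ in $\mathcal O/2\mathcal O$ we have
$$W_{(b,0)}=\{(0,n,v):\ v\in R_b\},\qquad R_b=\{v:\ \bar vb=0\}=\{v:\ \bar bv=0\}.$$
If $N(b)=1$, then $b(\bar bv)=v$, so $R_b=0$.

Suppose $N(b)=0$. The map $v\mapsto\bar bv$ has totally isotropic image, because the norm is multiplicative. Its kernel $R_b$ is also totally isotropic, because $N(v)b=v(\bar vb)$. The two dimensions are at most 4 and add up to 8. Hence $\dim R_b=4$.

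Since $p(b,0)=N(b)\lambda_0$, statements a) and b) now follow from 2.1 and 2.2.

For c) we may assume $x=\lambda_0$. The characteristics of type 2 with $x\in W_a$ are then the 135 pairs $(b,0)$ with $b$ of type 2. Let $y=(m,n,v)$, so that $(x,y)=m$. If $m=1$, none of these $W_a$ contains $y$. If $m=0$ and $y\notin\{0,x\}$, then $v$ has type 2, and $y\in W_{(b,0)}$ means $b\in R_v$. The space $R_v$ has 15 non-zero elements, all of type 2. $\square$

## 3. Invariants of the Weil representation

Let $(D,q)$ be a sum of $k$ hyperbolic planes over $\mathbb F_2$. The Weil representation on functions $c:D\to\mathbb C$ is generated by
$$Tc(x)=(-1)^{q(x)}c(x),\qquad Sc(x)=2^{-k}\sum_{y\in D}(-1)^{(x,y)}c(y).$$
These operators satisfy $S^2=T^2=1$ and $STS=TST$. Let $I(D)$ be the space of invariants. An invariant $c$ is supported on isotropic vectors, and the equation $Sc(0)=c(0)$ reads
$$(2^k-1)\,c(0)=\sum_{x\ne0}c(x).\tag{1}$$

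Let $D'=\mathbb F_2^2\oplus D$ with $q(s,t,x)=st+q(x)$. We describe a function $c$ on $D'$ by its usual partial Fourier transforms
$$c_{sn}(x)=c(s,0,x)+(-1)^nc(s,1,x)\qquad(s,n\bmod 2).$$

**3.1 Lemma.** *The map $c\mapsto(\alpha,\beta)=(c_{00},c_{01})$ identifies $I(D')$ with the space of pairs in which $\alpha\in I(D)$ and $\beta$ is any function supported on the isotropic vectors of $D$. The other components are $c_{10}=S\beta$ and $c_{11}=TS\beta$.*

*Proof.* The definitions give $(Sc)_{sn}=Sc_{ns}$ and $(Tc)_{sn}=Tc_{s,n+s}$. So $c$ is invariant if and only if
$$\alpha\in I(D),\qquad T\beta=\beta,\qquad c_{10}=S\beta,\qquad c_{11}=TS\beta,\qquad Sc_{11}=c_{11}.$$
The last condition follows from the others, since $STS\beta=TST\beta=TS\beta$. $\square$

The space $D$ has $2^{k-1}(2^k+1)$ isotropic vectors. Applying 3.1 for $k=0,\dots,4$ we get
$$\dim I(V)=1+(1+3+10+36+136)=187 .$$

It is known that $I(D)$ is spanned by the characteristic functions of all maximal totally isotropic subspaces; see [FS1] and, more generally, [Sk]. We need that the subspaces $W_a$ already suffice, and we prove this directly.

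**3.2 Proposition.** *The functions $\chi_a$ with $a$ of type 2 span $I(V)$.*

*Proof.* By 2.3 b), $W_a$ is totally isotropic and equal to its orthogonal complement. So $\chi_a\in I(V)$.

Let $\gamma\in I(V)$ be orthogonal to all these $\chi_a$, and let $x\in X$. We add the equations $\sum_{y\in W_a}\gamma(y)=0$ over those $a$ for which $x\in W_a$. By 2.3 c),
$$120\bigl(\gamma(0)+\gamma(x)\bigr)+15\sum_{(x,y)=0}\gamma(y)=0 .$$
The last sum equals $16(S\gamma(0)+S\gamma(x))=16(\gamma(0)+\gamma(x))$. Hence $\gamma(x)=-\gamma(0)$ for all $x\in X$. Now (1) gives $31\gamma(0)=-527\gamma(0)$, so $\gamma=0$. $\square$

We shall use the invariant
$$\varepsilon=\frac1{135}\sum_{a\text{ of type }2}\chi_a .$$
It equals 1 on $X$ by 2.3 c), and $\varepsilon(0)=527/31=17$ by (1).

## 4. Theta series

The domain $\mathcal H_{10}$ consists of all $z=(z_1,z_2,\mathfrak z)\in K\otimes\mathbb C$ with $\operatorname{Im}z_1>0$ and $q(\operatorname{Im}z)>0$. Since $\langle h_1\bar h_2,\mathfrak z\rangle=\langle h_1,\mathfrak zh_2\rangle$, the series of the introduction are
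$$\vartheta_a(z)=\sum_{h\equiv a\ (2)}e^{\pi i(p(h),z)} .$$
They converge absolutely, because $h\mapsto(p(h),\operatorname{Im}z)$ is positive definite.

Let $w$ be a function on $X$, or on $V$, and let $\theta$ be a linear combination of the $\theta_j$. We write
$$[w,\theta](z)=\sum_{\lambda\in P}w(\lambda\bmod2)\ \theta\bigl((\lambda,z)\bigr).$$

**4.1 Lemma.** *One has $\vartheta_0=1+[1,\theta_0]$. If $a$ has type $j\in\{1,2\}$, then $\vartheta_a=[\chi_a,\theta_j]$.*

*Proof.* Let $a$ have type $j\in\{0,1,2\}$, and let $\lambda\in P$ and $r\ge1$. We must show that the number of $h\equiv a$ with $p(h)=r\lambda$ is the coefficient of $e^{\pi ir\tau}$ in $\chi_a(\lambda)\theta_j(\tau)$.

By 2.1 and 2.2 we may assume $\lambda=\lambda_0$. Then $p(h)=r\lambda$ means $h=(u,0)$ with $N(u)=r$, and $\chi_a(\lambda)=1$ means that $a$ has the form $(b,0)$. So the claim is the definition of $\theta_j$. $\square$

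**4.2 Proposition.** *The map*
$$\mathbb C\oplus\mathbb C^X\oplus I(V)\longrightarrow\Theta,\qquad(\kappa,w,\gamma)\longmapsto\kappa\vartheta_0+[w,\theta_1]+[\gamma,\theta_2],$$
*is an isomorphism. In particular $\dim\Theta=1+527+187=715$.*

*Proof.* By 4.1 and 2.3 a), the $\vartheta_a$ of type 1 span the space of all $[w,\theta_1]$. By 4.1 and 3.2, those of type 2 span the space of all $[\gamma,\theta_2]$. So the map is well defined and surjective.

The constant term of the image is $\kappa$. The series $\theta_1$ and $\theta_2$ are linearly independent, so the Fourier coefficients at the multiples of $\lambda\in P$ then determine $w(\lambda)$ and $\gamma(\lambda)$. By 2.2 this determines $w$ and $\gamma$ on $X$, and (1) determines $\gamma(0)$. $\square$

## 5. The additive lift

We realize $L$ as $\mathbb Z^2\oplus K$ with $q(s,t,\lambda)=st+q(\lambda)$. A point $z\in\mathcal H_{10}$ corresponds to the isotropic vector $(1,-q(z),z)$. Forms of weight 4 are viewed as functions homogeneous of degree $-4$ on the cone over these vectors, and $\mathrm O^+(L)$ acts on them by substitution.

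The discriminant form of $\sqrt2L$ is $L/2L=\mathbb F_2^2\oplus V$. We quote Theorem 14.3 of [Bo2] for this lattice, for constant input, and at the cusp $(s,t,\lambda)=(0,1,0)$, which has level 2.

*The additive lift $c\mapsto F_c$ is an $\mathrm O^+(L)$-equivariant linear map from $I(L/2L)$ to the modular forms of weight 4 for $\mathrm O^+(L)[2]$. Up to a normalizing factor it is given by*
$$F_c(z)=-B_4(1)\,c_{00}(0)-B_4(\tfrac12)\,c_{01}(0)+\sum_{\lambda\in P}\ \sum_{r,n\ge1}n^3\,c_{0n}(r\lambda)\,e^{\pi irn(\lambda,z)} .\tag{2}$$

Here $B_4(1)=-8/240$ and $B_4(\frac12)=7/240$ are values of the Bernoulli polynomial. By definition, the additive lift space of [FS1] is the space of all $F_c$.

**5.1 Theorem.** *The additive lift is an isomorphism from $I(L/2L)$ onto the 715-dimensional space $\Theta$. The series $\vartheta$ is a modular form for $\mathrm O^+(L)$ and lies in $\Theta$. Explicitly,*
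$$\vartheta=\vartheta_0+\frac19\sum_{a\text{ of type }2}\vartheta_a .$$

*Proof.* Let $c$ correspond to $(\alpha,\beta)$ as in 3.1. The constant term of $F_c$ is $\kappa=(8\alpha(0)-7\beta(0))/240$. We sort the terms of (2) by the parities of $r$ and $n$ and apply 1.1:
$$\begin{aligned}F_c&=\kappa+[1,\ \alpha(0)g_{00}+\beta(0)g_{01}]+[\alpha,g_{10}]+[\beta,g_{11}]\\&=\kappa\vartheta_0+[w,\theta_1]+[\gamma,\theta_2].\end{aligned}\tag{3}$$
Here, because $\varepsilon=1$ on $X$ and $\varepsilon(0)=17$,
$$w=\tfrac12\beta|_X,\qquad \gamma=\tfrac12\alpha+\tfrac1{16}\beta(0)\,\varepsilon\in I(V),\qquad \kappa=\tfrac1{15}\gamma(0)-\tfrac1{10}\beta(0).\tag{4}$$

For any triple $(\kappa,w,\gamma)$ the equations (4) have exactly one solution $(\alpha,\beta)$. The first gives $\beta$ on $X$, the third gives $\beta(0)$, and the second then gives $\alpha\in I(V)$. With 3.1 and 4.2 this proves the first statement.

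By 4.1 and 1.1,
$$\vartheta(z)=\vartheta_0(z/2)=1+[1,\ \theta_0+15\theta_2]=\vartheta_0+[15\varepsilon,\theta_2].$$
By the definition of $\varepsilon$, this is the stated formula.

For the triple $(1,0,15\varepsilon)$, equations (4) give $\alpha=10\varepsilon$, $\beta(0)=160$ and $\beta|_X=0$. By 3.1 we get $c_{10}=5$ and $c_{11}=5(-1)^q$. Thus $\vartheta=F_c$, where $c$ is 165 at the origin, 5 at every other isotropic vector, and 0 elsewhere. This function is invariant under $\mathrm O^+(L)$, and hence so is $\vartheta$. $\square$

The theorem of the introduction is now proved.

**5.2 Remark.** The constant term in (2) equals $(c(0)+15\,c(0,1,0))/240$. The arXiv version of [FS1], Proposition 3.2, has $-15$ in place of $15$. The computation (3) confirms our sign independently. As $z_2\to i\infty$, the form $F_c$ must tend to an elliptic modular form of weight 4. Since $1+\theta_0$, $\theta_1$ and $\theta_2$ are such forms, no other constant term is possible.

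## 6. The orbit of $\vartheta(2z)$

We deduce the theorem of [FS1] mentioned in the introduction. This uses two more standard facts.

- A form of the singular weight 4 has non-zero Fourier coefficients only at isotropic vectors of the closed positive cone ([Bo1], Sect. 3).
- The map $\mathrm O(L)\to\mathrm O(L/2L)$ is surjective ([Ni], Theorem 3.6.3, applied to $\sqrt2L$).

The second fact also holds for $\mathrm O^+(L)$, because $(s,t,\lambda)\mapsto(-s,-t,\lambda)$ is trivial modulo 2 and does not lie in $\mathrm O^+(L)$.

**6.1 Theorem.** *Every modular form of weight 4 for $\mathrm O^+(L)$ is a multiple of $\vartheta$. The space $\Theta$ is the direct sum of $\mathbb C\vartheta$ and an irreducible representation of dimension 714. It is spanned by the $\mathrm O^+(L)$-orbit of the level two form $\vartheta(2z)$.*

*Proof.* Let $f$ be a form of weight 4 for $\mathrm O^+(L)$. After subtracting a multiple of $\vartheta$ we may assume that its constant term is zero. Its limit for $z_2\to i\infty$ is then a cusp form of weight 4 for $\mathrm{SL}(2,\mathbb Z)$, hence zero. So the Fourier coefficients of $f$ at the multiples of $\lambda_0$ vanish. The group $G$ acts on $\mathcal H_{10}$ through $\mathrm O^+(L)$ and is transitive on $P$. Therefore $f=0$.

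Let $Y$ be the set of the 2079 non-zero isotropic vectors of $L/2L$. By Witt's theorem, $\mathrm O^+(L)$ has three orbits on $Y\times Y$: equal pairs, distinct orthogonal pairs, and non-orthogonal pairs. So $\mathbb C^Y$ is a sum of three inequivalent irreducible representations, one of which consists of the constants.

By (1), restriction embeds $I(L/2L)$ into $\mathbb C^Y$. By 5.1 and its proof, the image has dimension 715 and contains the constants. It is therefore the sum of the constants and exactly one further constituent. That constituent has dimension 714 and is defined by $c(0)=0$.

Finally, $\vartheta(2z)=\vartheta_0(z)$ belongs to the triple $(1,0,0)$, so it is not a multiple of $\vartheta$. Equations (4) give $\beta(0)=-10$ and $\alpha(0)=85/4$, hence $c(0)=45/8\neq0$. Thus $\vartheta(2z)$ lies in neither of the two summands, and its orbit spans $\Theta$. $\square$
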